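\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\LARGE What is resolution when the point spread function has zeros?\\
Sharp minimax asymptotics for photon counting
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The statistical resolution of a microscope is the smallest distance at which two point sources can be told from one with prescribed error probabilities. Kulaitis, Munk and Werner showed that it is an explicit multiple of $t^{-1/4}$ at exposure $t$, for a strictly positive point spread function (psf) on a line. This excludes the Airy pattern. We remove positivity, work in any dimension, and impose no relation between $t$, the pixel size $1/n$ and the background $\gamma$. For every nonnegative $C^4$ psf we find the order of the resolution and the exact condition under which the $t^{-1/4}$ formula survives. For a psf with dark fringes, such as the Airy pattern, the order is $\max\{t^{-1/3},((n^{-1}+\sqrt\gamma)/t)^{1/4}\}$, and we find the sharp constant in every regime, also for unknown orientation of the sources. No psf achieves a smaller order. For an ideal detector we obtain the sharp asymptotics for every analytic psf. Below the rate $t^{-1/4}$, an unknown position and brightness cost nothing asymptotically. The limit experiment is often not Gaussian, and the variance stabilized Gaussian model then gives a wrong constant.
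\end{abstract}

\textit{AMS classification numbers:} 62C20, 62B15, 62F05, 60G55, 94A13.

\section{Introduction}

\subsection{Diffraction and dark rings}

A microscope maps a point source to a blurred spot, its point spread function (psf) $h$. A circular aperture produces the Airy pattern
\begin{equation}\label{eq:airy}
h(x)=\frac{J_1(|x|)^2}{\pi|x|^2},\qquad x\in\R^2 .
\end{equation}
Here $J_1$ is a Bessel function, and the unit of length is the wavelength divided by $2\pi$ times the numerical aperture. The pattern vanishes on concentric circles, and Rayleigh's resolution limit is the radius of the first one.

Such classical limits ignore photon noise. Kulaitis, Munk and Werner \cite{KMW} account for it by testing one source at $x_0$ against two half as bright sources at distance $d$, with error probabilities $\alpha$ and $\beta$. Let $q_{1-\alpha},q_{1-\beta}$ be standard normal quantiles and $Q=q_{1-\alpha}+q_{1-\beta}$. Their main theorem states that for Poisson counts at exposure $t$, and for an even, strictly positive $C^4$ psf on a line, the critical distance is asymptotic to
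\begin{equation}\label{eq:KMW}
2\sqrt2\,\sqrt Q\,\Big(t\int_0^1\frac{h''(x-x_0)^2}{h(x-x_0)}\dd x\Big)^{-1/4}.
\end{equation}
They obtain the same formula in the variance stabilized Gaussian model. For the Airy pattern the integral diverges, and they restore positivity by adding a fixed background.

\subsection{From positive to nonnegative point spread functions}

At distance $y$ from a dark ring the psf is about $ay^2$. Splitting the source across the ring adds $ad^2/4$ to the intensity. A strip of width $d$ around the ring receives about $td^3$ photons, so a handful of photons decide the test when $d$ is of order $t^{-1/3}$. The exponent $3$ is known from Fisher information and Bhattacharyya distance calculations for an ideal detector on a line \cite{Paur18,Paur19,Darekar}. These quantities do not determine the error probabilities, because no central limit theorem holds. Pixels and background also fill in the ring, and its position is usually unknown.

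In this paper we determine the resolution itself with all these effects present. Section \ref{sec:stat} sets up the problem, and Section \ref{sec:main} states and discusses the results. The proofs are in the appendices.

\section{Statistics}\label{sec:stat}

\subsection{Statistical model}

The field of view is a compact convex set $W\subset\R^m$, $m\ge1$, with nonempty interior. The pixels are the cubes of the grid $n^{-1}\Z^m$ that lie in $W$, and $W_n$ is their union. We write $\bar g$ for the function whose value on each grid cube is the average of $g$ over that cube. We allow $n=\infty$, in which case $W_n=W$ and $\bar g=g$. Let $g$ be the image and $\gamma\ge0$ a known background.

\begin{description}
\item[Poisson model.] The pixel counts $Y_B\sim\mathrm{Poi}\big(t\int_B(g+\gamma)\big)$ are independent. By sufficiency this is equivalent to observing a Poisson process on $W_n$ with intensity $t(\bar g+\gamma)$, which also defines the model for $n=\infty$.
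\item[Variance stabilized Gaussian (VSG) model.] The $Y_B\sim\mathcal N\big(2(t\int_B(g+\gamma))^{1/2},1\big)$ are independent. For $n=\infty$ one observes $2\sqrt{t(g+\gamma)}$ in white noise.
\end{description}
We use the Poisson model unless stated otherwise. The homogeneous Gaussian part of the theorem in \cite{KMW} already allows zeros and is not considered here.

All limits are for $t\to\infty$, with $n=n_t$ and $\gamma=\gamma_t$ subject only to
\[
w:=n^{-1}+\sqrt\gamma\to0 .
\]
A fixed background is covered by adding it to $h$. We write $a_t\sim b_t$ if $a_t/b_t\to1$, $a_t\lesssim b_t$ if $a_t=O(b_t)$, and $a_t\asymp b_t$ if $a_t\lesssim b_t\lesssim a_t$. (The symbols $\sim$ and $\asymp$ have other meanings in \cite{KMW}.)

\subsection{Statistical testing problem}

Put $f=h(\cdot-x_0)$ and let $U$ be a nonempty compact set of unit vectors. We test
\begin{equation}\label{eq:test}
H_0:\ g=f\qquad\text{against}\qquad H_1:\ g=g_{d,u}:=\tfrac12f(\cdot-\tfrac d2u)+\tfrac12f(\cdot+\tfrac d2u)\ \text{ for some }u\in U .
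\end{equation}
The orientation is known if $U=\{u\}$ and unknown if $U$ is the sphere. With $f_{uu}$ the second derivative in direction $u$, we abbreviate
\[
\delta=d^2/8,\qquad p=\bar f+\gamma,\qquad p_{d,u}=\overline{g_{d,u}}+\gamma,\qquad k=\overline{f_{uu}} .
\]

\subsection{Statistical resolution}

\begin{definition}
Fix $0<\alpha,\beta<1/2$. Let $\pi_t(d)$ be the supremum, over all tests of level $\alpha$ for \eqref{eq:test}, of the smallest power under $H_1$. The \emph{statistical resolution} is $d_t=\inf\{d>0:\pi_t(d)\ge1-\beta\}$.
\end{definition}

For $m=1$ and $W=[0,1]$ this is the setting of \cite{KMW}.

\section{Main theorem and discussion}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}[All results]\label{ass:1}
The psf $h\in C^4(\R^m)$ is nonnegative, and for no $u\in U$ does $f_{uu}$ vanish identically on $W$.
\end{assumption}

For a given $u$, define the information and a truncated version of it by
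\[
I=\int_{W\cap\{f>0\}}\frac{f_{uu}^2}{f}\in(0,\infty],\qquad I_t(\delta)=\int_{W_n}\frac{k^2}{p+\delta|k|},
\]
where $0/0=0$. For large $t$ the function $\delta^2I_t(\delta)$ increases continuously from $0$ to $\infty$. Let $\delta_t$ be the root of $t\delta^2I_t(\delta)=Q^2$.

Let $Z=\{z\in W:f(z)=0,\ \nabla^2f(z)\ne0\}$ and $a=\frac12\operatorname{tr}\nabla^2f$. Let $\sigma$ be $(m-1)$-dimensional Hausdorff measure, which is counting measure for $m=1$. We show in Appendix \ref{sec:local} that $\int_Za\dd\sigma<\infty$, and that $\nabla^2f(z)=2a\,\nu\nu^\top$ with a unit vector $\nu=\nu(z)$ for $\sigma$-almost all $z\in Z$. For the Airy pattern, $Z$ consists of the dark rings and $\nu$ is their normal.

\begin{assumption}[Dark fringes]\label{ass:2}
We have $\sigma(Z\cap\partial W)=0$, and $\int_Za\,(u\cdot\nu)^2\dd\sigma>0$ for all $u\in U$.
\end{assumption}

\subsection{Main theorem}

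The sharp constants come from two reference experiments.

\paragraph{The stable experiment.} For $1<s<2$ and $\tau>0$, let $\mathcal E_s(\tau)$ be the problem of testing whether a Poisson process on $(0,\infty)$ has intensity $\tau sv^{-s-1}$ or $(1+v)\tau sv^{-s-1}$. Let $\tau_s=\tau_s(\alpha,\beta)\in(0,\infty)$ be the infimum of all $\tau$ for which level $\alpha$ and power $1-\beta$ can be attained.

\paragraph{The parabolic model.} For $z\in Z$, consider the numbers $\nu\cdot(c-z)$, where $c$ runs over the centres of all grid cubes. They are either dense in $\R$ or form a shifted lattice $y_0+\ell\Z$ with $\ell\le1/n$. In the dense case, and for $n=\infty$, let $\mu_{t,z}$ be Lebesgue measure. In the lattice case, let it be $\ell$ times counting measure on the lattice. In the parabolic model one observes a Poisson process on $Z\times\R$ whose intensity with respect to $\mu_{t,z}(\mathrm dy)\,\sigma(\mathrm dz)$ is
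\begin{equation}\label{eq:parab}
\lambda_0=t\Big[a\Big(y^2+\frac1{12n^2}\Big)+\gamma\Big]\ \text{ under }H_0,\qquad
\lambda_{d,u}=\lambda_0+\frac{t\,a\,(u\cdot\nu)^2d^2}4\ \text{ under }H_1 .
\end{equation}
Its maximin power and its resolution are denoted by $\pi_t^*(d)$ and $d_t^*$. Finally, put
\[
r_t=\max\{t^{-1/3},(w/t)^{1/4}\}.
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:1} hold.
\begin{description}
\item[(a) Arbitrary psf.] Let $U=\{u\}$. Then
\[
d_t\asymp\sqrt{\delta_t}\qquad\text{and}\qquad r_t\lesssim d_t\lesssim t^{-1/4}.
\]
If $I_t(2\delta_t)/I_t(\delta_t)\to1$, then $d_t\sim\sqrt{8\delta_t}$. If $I<\infty$, this condition holds and
\begin{equation}\label{eq:regular}
d_t\sim2\sqrt2\,\sqrt Q\,(tI)^{-1/4}.
\end{equation}
If $I=\infty$, then $d_t=o(t^{-1/4})$.

\item[(b) Psf with dark fringes.] Under Assumption \ref{ass:2},
\[
d_t\sim d_t^*\asymp r_t .
\]
For $U=\{u\}$ the following formulas hold. If $wt^{1/3}\to0$, then
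\begin{equation}\label{eq:fine}
d_t\sim\Big(\frac{12\,\tau_{3/2}}{tM}\Big)^{1/3},\qquad M=\int_Za\,|u\cdot\nu|^3\dd\sigma .
\end{equation}
If $wt^{1/3}\to\infty$, then
\begin{equation}\label{eq:coarse}
d_t\sim2\sqrt2\,\sqrt Q\,(tI_t^*)^{-1/4},\qquad I_t^*=4\pi\int_Z\frac{a\,(u\cdot\nu)^4L_t}{b_t}\dd\sigma,\qquad b_t^2=\frac1{12n^2}+\frac\gamma a .
\end{equation}
Here $L_t(z)=1$ if $\mu_{t,z}$ is Lebesgue measure, and otherwise
\[
L_t(z)=\frac{\sinh(2\pi b_t/\ell)}{\cosh(2\pi b_t/\ell)-\cos(2\pi y_0/\ell)} .
\]
Conversely, if $\sigma(Z\cap\partial W)=0$ and $M=0$, then $d_t/r_t\to\infty$.

\item[(c) Analytic psf and ideal detector.] Let $h$ be real analytic, $W$ semialgebraic, $n=\infty$, $\gamma=0$, $U=\{u\}$ and $I=\infty$. There are $A>0$, a rational $s\in[3/2,2]$ and an integer $j\ge0$ with
\[
N(r):=\int_Wf\,\mathbf 1\{f_{uu}>rf\}\sim Ar^{-s}(\log r)^j\qquad(r\to\infty),
\]
and
\[
d_t\sim2\sqrt2\Big(\frac{s^j\tau_s}{A\,t(\log t)^j}\Big)^{1/(2s)}\ \text{ if }s<2,\qquad
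d_t\sim2\sqrt2\Big(\frac{(j+1)2^jQ^2}{A\,t(\log t)^{j+1}}\Big)^{1/4}\ \text{ if }s=2 .
\]
Every rational $s\in[3/2,2]$ occurs for $m=3$.
\end{description}
\end{theorem}

Part (a) contains \eqref{eq:KMW} and shows that positivity can be replaced by $I<\infty$, and by nothing weaker. An analytic psf on a line has either $I<\infty$ or a double zero in $W$. For such a psf, (a) and (b) therefore give the sharp resolution in all regimes, provided no double zero is an endpoint of $W$.

Next, let the position and the brightness be unknown. We replace $f$ in \eqref{eq:test} by $f_\xi=b\,h(\cdot-x_0)$, where $\xi=(x_0,b)$ lies in a compact set $\Xi\subset\R^m\times(0,\infty)$. Write $\pi_t(d;\xi)$ for the maximin power when $\xi$ is known. Write $\pi_t^\Xi(d)$ for the maximin power when $\xi$ ranges over $\Xi$ under both hypotheses.

\begin{theorem}\label{thm:adapt}
Let $h\in C^4(\R^m)$ be nonnegative. Suppose that $\xi\mapsto f_\xi\in L^2(W)$ is injective on $\Xi$ and has an injective derivative at each point of $\Xi$. If $td^4\to0$, then for every fixed $\kappa>1$,
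\[
\inf_{\xi\in\Xi}\pi_t(\kappa d;\xi)\ \ge\ \pi_t^\Xi(\kappa d)\ \ge\ \inf_{\xi\in\Xi}\pi_t(d;\xi)-o(1).
\]
The injectivity conditions hold for every integrable analytic $h\not\equiv0$.
\end{theorem}

\begin{remark}
Three questions are left open. For a psf and detector not covered by any of the sharp formulas, Theorem \ref{thm:main} gives only the order of $d_t$. Theorem \ref{thm:adapt} does not treat the rate $t^{-1/4}$ itself, where nuisance parameters can change the constant. The background is always assumed known.
\end{remark}

\subsection{Strategy of the proof}

We compare experiments through their Hellinger transforms, which are explicit for Poisson processes. Gaussian and non-Gaussian limits are then handled by the same argument. The zero set of a smooth psf can be very irregular, and the main estimate (Lemma \ref{lem:info}) shows that zeros of small curvature carry little information, uniformly in $n$ and $\gamma$. Near the other zeros the psf is a parabola in one direction, and an equidistribution argument accounts for the pixel grid. Part (c) uses a theorem on volumes of subanalytic sets. Theorem \ref{thm:adapt} holds because the evidence for two sources lies in the dark part of the image, which is insensitive to a position error of order $t^{-1/2}$.

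\subsection{Physical implications}

We first treat the Airy pattern with all source parameters unknown. This requires two constants $\tau^\circ$ and $Q^\circ$ that depend only on $\alpha$ and $\beta$. Each is the infimum of the values of $\tau$, respectively $q$, for which some level $\alpha$ test has power at least $1-\beta$ for all angles $\phi_0$ in the following problem.
\begin{itemize}
\item For $\tau^\circ$: a Poisson process on $[0,2\pi)\times(0,\infty)$ has intensity $\frac9{16}\tau v^{-5/2}\dd\phi\dd v$ under $H_0$. Under $H_1$ the intensity is multiplied by $1+v\cos^2(\phi-\phi_0)$.
\item For $Q^\circ$: a normal vector in $\R^3$ with identity covariance has mean $0$ under $H_0$ and mean $q\,(\sqrt2,\cos2\phi_0,\sin2\phi_0)/\sqrt3$ under $H_1$.
\end{itemize}

\begin{corollary}[Airy pattern]\label{cor:airy}
Let $h$ be given by \eqref{eq:airy} and let $X_0\subset\R^2$ be compact. Suppose that for all $x_0\in X_0$ the same dark rings, at least one, lie in the interior of $W$, and the others miss $W$. Let $R_i$ be the radii of the former, $a_i=J_0(R_i)^2/(\pi R_i^2)$ and $S=\sum_ia_iR_i$. For known source parameters,
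\[
d_t\sim
\begin{cases}
\big(9\tau_{3/2}/(2St)\big)^{1/3}&\text{if }wt^{1/3}\to0,\\[1mm]
2\sqrt2\,\sqrt Q\,\Big(3\pi^2t\sum_ia_iR_i\big(\tfrac1{12n^2}+\tfrac\gamma{a_i}\big)^{-1/2}\Big)^{-1/4}&\text{if }wt^{1/3}\to\infty .
\end{cases}
\]
Now let the position in $X_0$, the brightness in an interval $[1,b_1]$ and the orientation all be unknown. In every regime, the minimax resolution is asymptotic to $d_t^*$ for $U$ the unit circle and $b=1$. The two formulas remain valid with $\tau^\circ$ and $Q^\circ$ in place of $\tau_{3/2}$ and $Q$.
\end{corollary}

The rate $t^{-1/3}$ thus requires pixels of size $O(t^{-1/3})$ and background $O(t^{-2/3})$. With larger pixels and no background the rate is $(nt)^{-1/4}$, so refining the grid helps until $n\asymp t^{1/3}$. On a curved fringe, pixels act like an additional background $a/(12n^2)$. On a line, the position of a zero inside its pixel also matters: for $\gamma=0$ the factor $L_t$ ranges from $\tanh(\pi/\sqrt{12})\approx0.72$ to its reciprocal.

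Isolated zeros, such as the centre of a doughnut beam, give only a logarithmic gain.

\begin{corollary}[Isolated zeros]\label{cor:vortex}
Let $m=2$ and $U=\{u\}$. Suppose that $f$ has finitely many zeros in $W$, at least one, all interior and with positive definite Hessians $D_i$. Then
\[
d_t\sim2\sqrt2\,\sqrt Q\,\Big(C_u\,t\,\log\frac1{w+t^{-1/4}}\Big)^{-1/4},\qquad C_u=4\pi\sum_i\frac{(u^\top D_iu)^2}{\sqrt{\det D_i}} .
\]
\end{corollary}

The agreement between the Poisson and VSG models found in \cite{KMW} can fail once $h$ has zeros. With $\mathrm B$ the beta function, put
\begin{equation}\label{eq:cs}
c_s(\theta)=\frac{\theta(1-\theta)}{s-1}\,\mathrm B(2-s,s-\theta),\qquad0<\theta<1 .
\end{equation}

\begin{corollary}[VSG model]\label{cor:vsg}
For $U=\{u\}$, the orders and the explicit formulas in Theorem \ref{thm:main} hold in the VSG model with $\tau_s$ replaced by $Q^2/(8c_s(1/2))$. This number is strictly larger than $\tau_s$ whenever $\alpha=\beta$ is small enough.
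\end{corollary}

\subsection{Related work}

The testing problem and formula \eqref{eq:KMW} are taken from \cite{KMW}. Acu\~na and Horowitz \cite{Acuna} had treated a fixed pixel grid with positive background, and Shahram and Milanfar \cite{Shahram} additive Gaussian noise.

The observation that zeros of the psf help is due to Pa\'ur et al.\ \cite{Paur18,Paur19}. They used the parabolic approximation at a zero to show that the Fisher information for $d$ decays linearly rather than quadratically, and they noted that pixels and background limit the gain in practice. The closest result is that of Darekar, Jha, Grace, Sajjad and Guha \cite{Darekar}. For an ideal detector on a line and simple zeros of the amplitude, they find the Bhattacharyya distance $\frac{d^3}{12}\sum_za(z)$ to leading order. This gives the exponent in \eqref{eq:fine} for $m=1$, and it corresponds to the case $m=1$, $n=\infty$, $\gamma=0$, $\theta=(\frac12,\frac12)$ of Proposition \ref{prop:local}. They do not treat the limiting error probabilities, pixels, background or unknown parameters, and they leave two dimensions to future work. By Corollary \ref{cor:vsg}, the Bhattacharyya distance combined with a normal approximation gives a wrong constant. Receivers that sort optical modes before counting photons can do better than any psf considered here \cite{Tsang}, but they observe different data.

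The tools have classical origins. Poisson limits for densities with singularities appear in \cite{IH}, and infinitely divisible experiments are studied in \cite{JMS}. The localization of a nonnegative function at the scale $|f''|^{1/2}$ in Lemma \ref{lem:info} follows an idea of Fefferman and Phong \cite{FP}. The proof of Theorem \ref{thm:adapt} uses Le Cam's device of a discretized preliminary estimator.

\appendix
\section{Appendix: Proof of the main theorem}

Only the values of $f$ near $W$ matter. After multiplying by a nonnegative cutoff, we may assume that $f$ has compact support. The constants $c,C>0$ do not depend on $t,n,\gamma,d,u$. We put $\rho=w+d$. Taylor's formula gives, uniformly,
\begin{equation}\label{eq:taylor}
g_{d,u}=f+\delta f_{uu}+O(\delta^2),\qquad p_{d,u}=p+\delta k+O(\delta^2).
\end{equation}

\subsection{Preliminaries}

For weights $\theta_0,\dots,\theta_K\ge0$ with sum one, let
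\[
G_\theta(\lambda_0,\dots,\lambda_K)=\sum_i\theta_i\lambda_i-\prod_i\lambda_i^{\theta_i},
\]
where factors with $\theta_i=0$ are omitted. For $K=1$ we identify $\theta$ with $\theta_1$. Homogeneity, and a Taylor expansion at the diagonal, give
\begin{equation}\label{eq:G}
0\le G_\theta\le C\sum_i(\sqrt{\lambda_i}-\sqrt{\lambda_0})^2 .
\end{equation}
We use the following standard facts; see \cite{JMS,Liese} for (F1), and \cite{LCY,Strasser} for (F2).
\begin{description}
\item[(F1)] Poisson processes with intensities $\lambda_i$ and laws $P_i$ have the Hellinger transform $\int\prod_i(\mathrm dP_i)^{\theta_i}=\exp(-\int G_\theta(\lambda_0,\dots,\lambda_K))$. Consequently, the total variation distance of $P_0$ and $P_1$ is at most $\|\sqrt{\lambda_1}-\sqrt{\lambda_0}\|_2$. Also, the likelihood ratio test with threshold one has both errors at most $\exp(-\int G_\theta(\lambda_0,\lambda_1))$, for every $\theta\in(0,1)$.
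\item[(F2)] If the Hellinger transforms of two sequences of experiments indexed by $\{0,\dots,K\}$ differ by $o(1)$ for every $\theta$, then their Le Cam distance tends to zero.
\end{description}
In (F2), each test in one experiment has a counterpart in the other with the same power function up to $o(1)$. Multiplying the counterpart by $1-o(1)$ restores its level. So the maximin powers at level $\alpha$ differ by $o(1)$.

The next lemma will show that power functions increase strictly.

\begin{lemma}\label{lem:boost}
Let $\Phi$ be a level $\alpha$ test with power at least $\pi_0<1$. Let $\Psi$ be a test based on independent data, with level $\eta\in(0,\alpha)$ and power at least $A\eta$. Then some level $\alpha$ test has power at least $\pi_0+\eta\big(A(1-\pi_0)-1/\alpha\big)$.
\end{lemma}

\begin{proof}
Take $\Psi+(1-\Psi)(1-\eta/\alpha)\Phi$. Its level is at most $\eta+(1-\eta/\alpha)\alpha=\alpha$. If $\Psi$ has power $\pi_1$ at an alternative, the new test has power at least $\pi_1+(1-\pi_1)\pi_0-\eta/\alpha$ there.
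\end{proof}

The following two results are proved in Appendix \ref{sec:aux}.

\begin{lemma}[Information bound]\label{lem:info}
Let $\gamma,d\le1$ and $D_\rho=f_{uu}^2/(f+\rho^2|f_{uu}|)$. Then $f_{uu}\ge-C\sqrt f$, and
\[
\frac{k^2}{p+\delta|k|}\le C\big(1+\overline{D_\rho}\big),\qquad\int_{\{|f_{uu}|\le\eps\}}D_\rho\le C\Big(1+\frac{\sqrt\eps}\rho\Big)\quad\text{for all }\eps>0 .
\]
In particular, $I_t(\delta)\le C/\rho$.
\end{lemma}

\begin{proposition}[Localization on the fringes]\label{prop:local}
Let $\sigma(Z\cap\partial W)=0$ and $d\to0$. Let $u_1,\dots,u_K$ be unit vectors, which may depend on $t$. For every $\theta$,
\[
t\int_{W_n}G_\theta(p,p_{d,u_1},\dots,p_{d,u_K})=\int_Z\int G_\theta(\lambda_0,\lambda_{d,u_1},\dots,\lambda_{d,u_K})\dd\mu_{t,z}\dd\sigma+o\Big(\frac{td^4}\rho\Big).
\]
This remains true if the window and the grid are translated by vectors tending to zero, with $Z$ kept fixed and $\mu_{t,z}$ formed from the translated grid.
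\end{proposition}

\subsection{Arbitrary psf}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
\emph{The order.} Let $\psi(v)=v^2/(p+|v|)$. Then $(\sqrt{p_{d,u}}-\sqrt p)^2\asymp\psi(p_{d,u}-p)$. Since $\psi$ is convex and $\psi(2v)\le4\psi(v)$, we have $\psi(v+v')\le2\psi(v)+2|v'|$. Hence \eqref{eq:taylor} gives
\begin{equation}\label{eq:point}
c\,\frac{\delta^2k^2}{p+\delta|k|}-C\delta^2\le(\sqrt{p_{d,u}}-\sqrt p)^2\le C\delta^2\Big(1+\frac{k^2}{p+\delta|k|}\Big).
\end{equation}
The gradient of a $C^1$ function vanishes almost everywhere on a level set. So all derivatives of $f$ up to order four vanish almost everywhere on $\{f=0\}$. By Assumption \ref{ass:1}, $W$ therefore contains a ball on which $f$ and $|f_{uu}|$ are bounded below. For small $d$ and large $t$, this ball shows that $I_t(\delta)\ge c$ and that $H^2:=\int_{W_n}(\sqrt{p_{d,u}}-\sqrt p)^2\ge c\delta^2$. With \eqref{eq:point} we get
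\[
H^2\asymp\delta^2I_t(\delta).
\]
By (F1), the power is below $1-\beta$ if $tH^2$ is small enough, and above $1-\beta$ if it is large enough. As $\delta I_t(\delta)$ is nondecreasing, $d_t\asymp\sqrt{\delta_t}$ follows. The bounds $c\le I_t(\delta)\le C/\rho$ then give $r_t\lesssim d_t\lesssim t^{-1/4}$.

By Fatou's lemma, $\liminf I_t(\delta)\ge I$ whenever $\delta\to0$. By Jensen's inequality, $I_t(\delta)\le I$. So $I_t(\delta)\to I$. In particular, $I=\infty$ implies $t\delta_t^2\to0$, that is, $d_t=o(t^{-1/4})$.

\emph{The constant for $I<\infty$.} Here $I_t(2\delta_t)/I_t(\delta_t)\to1$ and $\delta_t\sim Q/\sqrt{tI}$. Consider $(\sqrt{g_{d,u}}-\sqrt f)^2/\delta^2$ as $d\to0$. On $\{f>0\}$ it tends to $f_{uu}^2/(4f)$, and by \eqref{eq:taylor} it is at most $2f_{uu}^2/f+C$. At almost every point of $\{f=0\}$ it is bounded by $C$ and tends to zero, because the Taylor polynomial of order four vanishes there. Thus it converges in $L^1(W)$, and so do its pixel averages.

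By \eqref{eq:G} and the joint convexity of $(\sqrt v-\sqrt{v'})^2$, a multiple of these averages dominates $G_\theta(p,p_{d,u})/\delta^2$. On $\{f>0\}$, the latter tends to $\theta(1-\theta)f_{uu}^2/(2f)$. The generalized dominated convergence theorem shows that
\begin{equation}\label{eq:gauss}
t\int_{W_n}G_\theta(p,p_{d,u})\to\tfrac12\theta(1-\theta)x^2Q^2\qquad\text{whenever }\delta/\delta_t\to x\in[0,\infty).
\end{equation}
By (F2), $\pi_t(d)$ tends to the optimal power for $\mathcal N(0,1)$ against $\mathcal N(xQ,1)$. This power increases strictly in $x$ and equals $1-\beta$ at $x=1$. Hence $d_t\sim\sqrt{8\delta_t}$, which is \eqref{eq:regular}.

\emph{The constant for $I=\infty$.} Let $\delta/\delta_t\to x$. Since $t\delta^2\to0$, by \eqref{eq:taylor} and (F1) we may replace $p_{d,u}$ by $(p+\delta k)_+$, at a cost $o(1)$ in total variation. For $\eps>0$,
\[
I_t(\delta_t)-I_t(2\delta_t)\ge\frac\eps{1+2\eps}\int_{\{\delta_t|k|>\eps p\}}\frac{k^2}{p+\delta_t|k|} .
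\]
If $I_t(2\delta_t)/I_t(\delta_t)\to1$, the set $\{\delta_t|k|>\eps p\}$ therefore contributes $o(1)$ to $t\int G_\theta$. On its complement,
\[
G_\theta(p,p+\delta k)=\tfrac12\theta(1-\theta)\frac{\delta^2k^2}{p+\delta_t|k|}\,(1+O(\eps)).
\]
So \eqref{eq:gauss} holds again, and $d_t\sim\sqrt{8\delta_t}$.
\end{proof}

\subsection{The stable experiment}\label{sec:stable}

Let $g_\theta(v)=1+\theta v-(1+v)^\theta$. Integrating by parts twice gives
\[
\int_0^\infty g_\theta(v)\,sv^{-s-1}\dd v=\int_0^\infty g_\theta'(v)\,v^{-s}\dd v=\frac1{s-1}\int_0^\infty g_\theta''(v)\,v^{1-s}\dd v=c_s(\theta).
\]
So $\mathcal E_s(\tau)$ has the Hellinger transform $\exp(-\tau c_s(\theta))$. By (F1), its optimal power tends to $\alpha$ as $\tau\to0$ and to $1$ as $\tau\to\infty$.

The experiment $\mathcal E_s(\tau+\tau')$ is equivalent to the product of $\mathcal E_s(\tau)$ and $\mathcal E_s(\tau')$. In the second factor, reject if $[1,2]$ contains at least $i$ points. As $i\to\infty$, the level of this test tends to zero and the ratio of power to level tends to infinity. By Lemma \ref{lem:boost}, the optimal power increases strictly in $\tau$ as long as it is below one. It is thus below $1-\beta$ for $\tau<\tau_s$, and above $1-\beta$ for $\tau>\tau_s$.

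\subsection{Psf with dark fringes}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The quantity $td^4/\rho$ increases in $d$ at least like $d^3$, and it is of order one for $d\asymp r_t$.

\emph{Step 1: comparison with the parabolic model.} For $b\ge c/n$ we have $\int(y^2+b^2)^{-1}\mu_{t,z}(\mathrm dy)\le C/b$. Put $\Delta=|(u\cdot\nu)^2-(u'\cdot\nu)^2|\le1$, where $u'=0$ is allowed and corresponds to $\lambda_0$. We use $(\sqrt\lambda-\sqrt{\lambda'})^2\le(\lambda-\lambda')^2/\max\{\lambda,\lambda'\}$ and the boundedness of $a$ to get
\begin{equation}\label{eq:parH}
\int\big(\sqrt{\lambda_{d,u}}-\sqrt{\lambda_{d,u'}}\big)^2\dd\mu_{t,z}\le C\,\frac{td^4a\,\Delta^2}{w+\sqrt\Delta\,d}\le C\,\frac{td^4}\rho\,a\,\Delta^{3/2}.
\end{equation}
Let $d=O(r_t)$. By Proposition \ref{prop:local} and (F2), the maximin powers of the microscope and of the parabolic model over any finite subset of $U$ differ by $o(1)$.

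By \eqref{eq:parH} and (F1), alternatives with $|u-u'|\le\eps$ are at total variation distance at most $C\eps^{3/4}$ in the parabolic model. Proposition \ref{prop:local} with $\theta=(0,\frac12,\frac12)$ gives the same bound for the microscope, up to $o(1)$. This is uniform in $u,u'$, because the directions in the proposition may depend on $t$. Passing to a finite $\eps$-net of $U$ and letting $\eps\to0$ gives, for every fixed $R$,
\begin{equation}\label{eq:compare}
\sup_{0<d\le Rr_t}|\pi_t(d)-\pi_t^*(d)|\to0 .
\end{equation}
If $M=0$, the parabolic model carries no information, and this proves the converse statement.

\emph{Step 2: the order of $d_t^*$.} By \eqref{eq:parH} and (F1), $d_t^*\gtrsim r_t$. For the upper bound, use Assumption \ref{ass:2} and the compactness of $U$ to choose $a_0>0$ such that $Z_0=Z\cap\{a\ge a_0\}$ satisfies $\inf_{u\in U}\int_{Z_0}a(u\cdot\nu)^2\dd\sigma>0$. This set has finite measure. The number of points in $Z_0\times[-\rho,\rho]$ is Poisson with mean $\asymp t\rho^3$ under $H_0$. Under every alternative its mean is larger by at least
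\begin{equation}\label{eq:count}
c\,td^2\rho=c\,(td^4/\rho)^{1/2}(t\rho^3)^{1/2}.
\end{equation}
For $d\ge r_t$ we have $t\rho^3\ge1$. Chebyshev's inequality now shows that $\pi_t^*(Rr_t)\ge1-\beta$ for a large fixed $R$. Thus $d_t^*\asymp r_t$.

\emph{Step 3: strict growth of the power.} Let $\kappa>1$, and consider the parabolic data at distance $\kappa d$. Keep each point with probability $\kappa^{-2}$, and add an independent process of intensity $(1-\kappa^{-2})\lambda_0$. The result has exactly the law of the data at distance $d$, under $H_0$ and under each alternative. So $\pi_t^*$ is nondecreasing. We claim that for $d\asymp r_t$ and $\pi_0<1$,
\begin{equation}\label{eq:steep}
\liminf\pi_t^*(d)\ge\pi_0\quad\Longrightarrow\quad\liminf\pi_t^*(\kappa d)>\pi_0 ,
\end{equation}
and likewise along subsequences.

The discarded points are independent of the others. By \eqref{eq:count}, their number in $Z_0\times[-\rho,\rho]$ is Poisson with mean $\Lambda\ge c$ under $H_0$, and with mean at least $\Lambda+c\sqrt\Lambda$ under each alternative. Pass to a subsequence on which $\Lambda$ converges in $(0,\infty]$. In the limit we have either two Poisson laws or, after standardization, two normal laws, with different means. In both cases, upper tail tests have arbitrarily small positive level and an arbitrarily large ratio of power to level. Lemma \ref{lem:boost} gives \eqref{eq:steep}.

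By monotonicity, $\pi_t^*(d_t^*/\sqrt\kappa)<1-\beta\le\pi_t^*(\sqrt\kappa\,d_t^*)$. Applying \eqref{eq:steep} with the factor $\sqrt\kappa$ yields
\begin{equation}\label{eq:cross}
\limsup\pi_t^*(d_t^*/\kappa)<1-\beta<\liminf\pi_t^*(\kappa d_t^*).
\end{equation}
Since $\kappa>1$ is arbitrary, \eqref{eq:compare} and \eqref{eq:cross} give $d_t\sim d_t^*$.

\emph{Step 4: the formulas.} Let $wt^{1/3}\to0$ and $td^3M/12\to\tau\in(0,\infty)$. On the scale $y\asymp d$, the terms $1/(12n^2)$ and $\gamma$ vanish in the limit and the lattice sums become integrals. Dominated convergence in $z$ is justified by \eqref{eq:parH}. So
\[
\iint G_\theta(\lambda_0,\lambda_{d,u})\dd\mu_{t,z}\dd\sigma=t\int_Z\int_\R ay^2\,g_\theta\Big(\frac{(u\cdot\nu)^2d^2}{4y^2}\Big)\dd y\dd\sigma+o(1).
\]
The set on which the argument of $g_\theta$ exceeds $v$ has mass $td^3Mv^{-3/2}/12$ under $tay^2\dd y\dd\sigma$. The limit is therefore $\tau c_{3/2}(\theta)$. Now (F2) and Section \ref{sec:stable} give \eqref{eq:fine}.

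Let $wt^{1/3}\to\infty$ and $d\asymp r_t$, so that $d=o(w)$. Then
\[
\frac{\lambda_{d,u}}{\lambda_0}-1=\frac{2\delta(u\cdot\nu)^2}{y^2+b_t^2}\to0
\]
uniformly. The partial fraction expansion of the cotangent gives $\int(y^2+b_t^2)^{-1}\dd\mu_{t,z}=\pi L_t/b_t$. Hence $\iint G_\theta\sim\frac12\theta(1-\theta)\,t\delta^2I_t^*$. The limit is a Gaussian shift, and \eqref{eq:coarse} follows as after \eqref{eq:gauss}.
\end{proof}

\subsection{Analytic psf}

We use the following theorem \cite{LR,CLR}. In a globally subanalytic family of bounded subsets of a Euclidean space, the volume is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. A globally subanalytic function of one variable has a convergent Puiseux expansion at infinity. For a family indexed by $r\in\R$, the volume is therefore either zero for large $r$ or asymptotic to $Ar^{-s}(\log r)^j$, with $A>0$, $s\in\mathbb Q$ and an integer $j\ge0$.

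\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The theorem applies to $N(r)$, which is the volume of
\[
\{(x,v):x\in W,\ 0<v<f(x),\ f_{uu}(x)>rf(x)\}.
\]
By Lemma \ref{lem:info}, $f_{uu}^2/f$ is bounded where $f_{uu}<0$. So $I=\infty$ means $\int_1^\infty rN(r)\dd r=\infty$. Thus $N$ is not eventually zero, and $s\le2$. The same lemma gives $N(1/\delta)\le2\delta^2I_t(\delta)\le C\delta^{3/2}$, so $s\ge3/2$.

Let $s<2$, and let $\delta\to0$ with $tN(1/\delta)\to\tau\in[0,\infty)$. Then $t\delta^2\to0$, so we may replace $g_{d,u}$ by $(f+\delta f_{uu})_+$. The set $\{f_{uu}<0\}$ contributes $O(\delta^2)$ to $\int G_\theta$, whence
\[
\int_WG_\theta\big(f,(f+\delta f_{uu})_+\big)=\int_0^\infty g_\theta'(v)N(v/\delta)\dd v+O(\delta^2).
\]
We have $0\le g_\theta'(v)\le C\min\{v,1\}$. For fixed large $r_0$, the range $v\le r_0\delta$ contributes $O(\delta^2)$. On the remaining range, $N(v/\delta)/N(1/\delta)$ tends to $v^{-s}$ and is at most $C\max\{v^{-s-\eps},v^{-s+\eps}\}$, for any fixed $\eps>0$. As $1<s<2$, dominated convergence gives $t\int G_\theta\to\tau c_s(\theta)$. By (F2) and Section \ref{sec:stable}, $tN(8/d_t^2)\to\tau_s$. Solving for $d_t$ gives the first formula.

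Let $s=2$. Then
\[
I_t(\delta)=O(1)+\int_0^\infty\frac{2r+\delta r^2}{(1+\delta r)^2}N(r)\dd r\sim\frac{2A}{j+1}\Big(\log\frac1\delta\Big)^{j+1}.
\]
The condition in part (a) holds, and $\log(1/\delta_t)\sim\frac12\log t$. This gives the second formula.

For the last statement, let $W$ be the unit ball of $\R^3$, $u=e_1$ and $R^2=x_2^2+x_3^2$. Take $f=R^{2i}(x_1^2+R^{2l})$ with integers $i\ge0$ and $l\ge1$. By scaling, $N(r)=Ar^{-3/2-(i+1)/l}$ for large $r$. The value $s=3/2$ occurs for $f=x_1^2$.
\end{proof}

\subsection{Unknown position and brightness}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
The first inequality is clear. For the second, write $p^\xi$ and $p_{d,u}^\xi$ for the intensities belonging to $f_\xi$, and regard $H_0$ as the case of distance zero. Send each photon independently to a test sample with probability $\kappa^{-2}$, and otherwise to an estimation sample. The two samples are independent.

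\emph{Estimation.} The quotients $(f_\xi-f_{\xi'})/|\xi-\xi'|$ form a relatively compact subset of $L^2(W)$. By the injectivity conditions, its closure does not contain $0$. Hence there are finitely many $\zeta_l\in L^2(W)$ for which the map $T_n(\xi)=(\int_{W_n}\bar\zeta_lf_\xi)_l$ satisfies $|T_n(\xi)-T_n(\xi')|\ge c|\xi-\xi'|$ on $\Xi$, for all large $n$.

Sum $\bar\zeta_l$ over the estimation sample, divide by $(1-\kappa^{-2})t$, and subtract the known background term. This estimates $T_n(\xi)$ with variance $O(1/t)$ and bias $O(\delta)=o(t^{-1/2})$. Let $\hat\xi=(\hat x_0,\hat b)$ be the least squares fit over a finite $t^{-1/2}$-net of $\Xi$. For each $\eps>0$ there is then an $R$ such that $|\hat\xi-\xi|\le Rt^{-1/2}$ with probability at least $1-\eps$, uniformly under both hypotheses. We condition on a value of $\hat\xi$ with this property.

\emph{The test.} Fix $\eta>0$. Call a pixel dark if $h(\cdot-\hat x_0)\le\eta$ somewhere on it, and let $\mathcal D$ be the union of the dark pixels. For $n=\infty$, pixels are points. On $\mathcal D$, add to the test sample a simulated process of intensity $(1-\kappa^{-2})tp^{\hat\xi}$. Outside $\mathcal D$, replace the test sample by a simulated process of intensity $tp^{\hat\xi}$. To these data apply a level $\alpha$ test that attains $\pi_t(d;\hat\xi)$ up to $o(1)$.

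Suppose the true parameters are $(\xi,\kappa d,u)$. We compare the intensity of the modified data with $tp^{\hat\xi}_{d,u}$. Outside $\mathcal D$, the squared $L^2$ distance of the square roots is at most $Ct\delta^2/\eta\to0$. On $\mathcal D$, the intensity is
\[
t\big[\kappa^{-2}p^\xi_{\kappa d,u}+(1-\kappa^{-2})p^{\hat\xi}\big].
\]
If $\xi$ is replaced by $\hat\xi$ here, \eqref{eq:taylor} shows that we obtain $tp^{\hat\xi}_{d,u}+O(t\delta^2)$, and the error term is negligible by (F1).

It remains to bound the cost of this replacement. Since $h\ge0$ is $C^2$, the function $\sqrt h$ is locally Lipschitz \cite{Glaeser}. By the joint convexity of $(\sqrt v-\sqrt{v'})^2$, the squared distance caused by the replacement is, for large $t$, at most
\[
Ct|\hat\xi-\xi|^2\int_{V\cap\{h\le2\eta\}}\big(h+|\nabla\sqrt h|^2\big),
\]
where $V$ is a fixed compact set. The integral tends to zero with $\eta$, because $\nabla\sqrt h=0$ almost everywhere on $\{h=0\}$. We can thus choose $\eta$ so that the total variation distance is at most $\eps+o(1)$, uniformly. The same bound holds at distance zero.

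The test therefore has level at most $\alpha+2\eps+o(1)$ and power at least $\inf_\xi\pi_t(d;\xi)-2\eps-o(1)$. Multiply it by $\alpha/(\alpha+3\eps)$ and let $\eps\to0$.

\emph{Analytic $h$.} An identity $f_\xi=f_{\xi'}$ on $W$ extends to $\R^m$. Integration gives $b=b'$, and then $x_0=x_0'$, since a nonzero integrable function is not periodic. A degenerate derivative means that $v\cdot\nabla h=c'h$ on $\R^m$ for some $(v,c')\ne0$. Then $v\ne0$, and $h$ is exponential along all lines parallel to $v$. This contradicts integrability.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:airy}]
At a zero of $J_1$ we have $J_1'=J_0$, so $a=a_i$ on the $i$th ring. Almost every normal of a circle has irrational slope. So $\mu_{t,z}$ is Lebesgue measure for almost all $z$, and the parabolic model does not depend on $x_0$. The first claim follows from \eqref{eq:fine} and \eqref{eq:coarse}, since $\int_0^{2\pi}|\cos|^3=8/3$ and $\int_0^{2\pi}\cos^4=3\pi/4$.

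Data of brightness $b>1$ can be turned into data of brightness $1$ by thinning and adding background. So $b=1$ is least favourable. Along a convergent sequence of positions, the last statement of Proposition \ref{prop:local} yields \eqref{eq:compare}. By compactness, $\inf_\xi\pi_t(d;\xi)=\pi_t^*(d)+o(1)$ for $d=O(r_t)$. Since $tr_t^4\to0$, Theorem \ref{thm:adapt} and \eqref{eq:cross} show that the minimax resolution is asymptotic to $d_t^*$.

To identify $d_t^*$, repeat Step 4 for finitely many directions. If $wt^{1/3}\to0$, use the angle $\phi$ of $\nu$ and $v=d^2/(4y^2)$ as coordinates. The limit is the experiment defining $\tau^\circ$, with $\tau=\lim2Std^3/9$. If $wt^{1/3}\to\infty$, the limit is a Gaussian shift with $q^2=\lim t\delta^2I_t^*$. The shifts for the angles $\phi_0$ and $\phi_1$ have the inner product
\[
q^2\,\frac4{3\pi}\int_0^{2\pi}\cos^2(\phi-\phi_0)\cos^2(\phi-\phi_1)\dd\phi=q^2\,\frac{2+\cos2(\phi_0-\phi_1)}3 ,
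\]
as in the experiment defining $Q^\circ$. The net argument of Step 1 gives convergence of the maximin powers. By \eqref{eq:steep}, the limiting power crosses $1-\beta$ strictly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vortex}]
Near a zero $z_i$ we have $p+\delta|k|\ge c\rho^2$, so the disc $|x-z_i|\le R\rho$ contributes $O(R^2)$ to $I_t(\delta)$. On the annulus $R\rho\le|x-z_i|\le\eps$,
\[
\frac{k^2}{p+\delta|k|}=\frac{2(u^\top D_iu)^2}{(x-z_i)^\top D_i(x-z_i)}\,\big(1+O(\eps+R^{-1})\big).
\]
The rest of $W$ contributes a bounded amount for fixed $\eps$. Integrating, and letting $R\to\infty$ and $\eps\to0$, gives $I_t(\delta)\sim C_u\log(1/\rho)$ for $\delta\to0$. So the condition in Theorem \ref{thm:main}(a) holds and $\log(1/\delta_t)\sim\frac12\log t$. The formula follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vsg}]
The VSG problem is a Gaussian shift of length $2\sqrt t\,H$, where $H^2=2\int G_{1/2}(p,p_{d,u})$. Its power is at least $1-\beta$ exactly when $8t\int G_{1/2}\ge Q^2$. The expansions above give the orders and the formulas. In the cases $I=\infty$, replacing $p_{d,u}$ by $(p+\delta k)_+$ changed $\sqrt t\,H$ only by $o(1)$.

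By \eqref{eq:cs}, the logarithmic derivative of $c_s$ at $1/2$ is $(\log\Gamma)'(3/2)-(\log\Gamma)'(s-1/2)$, which is positive for $s<2$. So $\max_\theta c_s(\theta)>c_s(1/2)$. By (F1), $\tau_s(\alpha,\alpha)\le\log(1/\alpha)/\max_\theta c_s(\theta)$. On the other hand, $Q^2/8\sim\log(1/\alpha)$ as $\alpha=\beta\to0$.
\end{proof}

\section{Auxiliary proofs}\label{sec:aux}

\subsection{The information bound}

\begin{proof}[Proof of Lemma \ref{lem:info}]
We have $0\le f(x+yu)+f(x-yu)\le2f(x)+y^2f_{uu}(x)+Cy^4$. Taking $y=f(x)^{1/4}$, or $y\to0$ if $f(x)=0$, gives $f_{uu}\ge-C\sqrt f$.

\emph{The pointwise bound.} Let $n<\infty$. On a cube of side $l$, approximate $f$ by a cubic Taylor polynomial, and use the equivalence of norms on cubic polynomials. Since $f\ge0$, this bounds $|f_{uu}|$ on the cube by $Cl^{-2}$ times the average of $f$, plus $Cl^2$. Divide a pixel into such cubes, with $l$ within a factor two of $\min\{1/n,\bar f^{1/4}\}$. (If $\bar f=0$, then $k=0$.) Averaging gives
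\[
|k|\le C\big(n^2\bar f+\bar f^{1/2}\big).
\]
On each pixel, therefore, either $k^2\le C\bar f$, and the bound holds, or $\bar f\ge c|k|/n^2$. In the second case, since $k$ is bounded,
\[
p+\delta|k|\ge c\big(\bar f+\rho^2|k|\big).
\]
This inequality also holds for $n=\infty$. The function $(v,v')\mapsto v^2/(v'+\rho^2|v|)$ is convex on $\R\times[0,\infty)$, so Jensen's inequality gives $k^2/(\bar f+\rho^2|k|)\le\overline{D_\rho}$.

\emph{The integral bound.} By Fubini's theorem it suffices to consider $\varphi(y)=f(x+yu)$ on one line. Where $\varphi>(\varphi'')^2$ we have $D_\rho\le1$, and the support of $f$ is bounded. Consider a point $y_0$ with $0<A:=|\varphi''(y_0)|\le\eps$ and $\varphi(y_0)\le A^2$. Nonnegativity at $y_0\pm y$ gives
\[
\big|\varphi'(y_0)y+\tfrac16\varphi'''(y_0)y^3\big|\le\varphi(y_0)+\tfrac12Ay^2+Cy^4 .
\]
Using $y=\sqrt A$ and $y=2\sqrt A$, we get $|\varphi'''(y_0)|\le C\sqrt A$. Hence $A/2\le|\varphi''|\le2A$ on an interval $T$ of length $c\sqrt A$ centred at $y_0$.

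On $T$ the second derivative has constant sign, so $|T\cap\{0\le\varphi\le v\}|\le C\sqrt{v/A}$ for all $v>0$. Summing over the levels $v=2^i\rho^2A$, $i\ge0$, gives
\[
\int_TD_\rho\le CA^2\sum_{i\ge0}\frac{2^{i/2}\rho}{2^i\rho^2A}\le\frac{CA}\rho\le\frac{C\sqrt\eps}\rho\,|T| .
\]
Any compact set of such points $y_0$ is covered by finitely many of these intervals, with overlap at most two. All of them lie in an interval of bounded length. Summing proves the bound. Taking $\eps=\sup|f_{uu}|$ gives $I_t(\delta)\le C/\rho$.
\end{proof}

\subsection{Localization on the fringes}\label{sec:local}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We work on all of $\R^m$, with an arbitrarily translated grid, and let $Z'=\{f=0,\nabla^2f\ne0\}$. Put
\[
F_t=\frac\rho{\delta^2}G_\theta(p,p_{d,u_1},\dots),\qquad E_t(z,y)=\frac\rho{t\delta^2}G_\theta(\lambda_0,\lambda_{d,u_1},\dots),\qquad F_t^*(z)=\int E_t(z,y)\,\mu_{t,z}(\mathrm dy).
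\]
By \eqref{eq:G} and \eqref{eq:parH}, $F_t^*\le Ca$. We shall prove that for every continuous $\chi$ with compact support,
\begin{equation}\label{eq:claim}
\int\chi F_t\dd x-\int_{Z'}\chi F_t^*\dd\sigma\to0 .
\end{equation}
We may pass to subsequences. So assume that the $u_i$ and the ratios $d/\rho$, $\sqrt\gamma/\rho$ and $1/(n\rho)$ converge.

\emph{Step 1: charts.} At a point of $Z'$ the Hessian is positive semidefinite and nonzero. After relabelling the axes, $\partial_m^2f>0$ there. Write $x=(x',x_m)$. In a small box around the point, which we call a chart, $\partial_m^2f\ge c$. By the implicit function theorem, we can choose the box so that $f(x',\cdot)$ has a minimizer $\varphi(x')$ in it, with $\varphi\in C^3$. With $f_*(x')=f(x',\varphi(x'))\ge0$ we have
\begin{equation}\label{eq:lowerf}
f(x)\ge f_*(x')+c\,(x_m-\varphi(x'))^2 .
\end{equation}
In the chart, $Z'$ is the graph of $\varphi$ over $\{f_*=0\}$. Almost everywhere on this set $\nabla^2f_*=0$. But $\nabla^2f_*$ is the Schur complement of $\partial_m^2f$ in $\nabla^2f$, so at these points
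\[
\nabla^2f=2a\,\nu\nu^\top,\qquad\nu=\frac{(-\nabla\varphi,1)}{\sqrt{1+|\nabla\varphi|^2}},\qquad\mathrm d\sigma=\frac{\mathrm dx'}{\nu_m}.
\]
This proves the assertion on $\nu$ made before Assumption \ref{ass:2}. For $m=1$ the variable $x'$ is absent.

\emph{Step 2: columns of pixels.} Let $\chi$ be supported in a chart. The pixel average of $(x_m-\varphi(x'))^2$ is at least $1/(12n^2)$. It is also at least $(|x_m-\varphi(x')|-C/n)_+^2$ for each point $x$ of the pixel. So \eqref{eq:lowerf} gives $\bar f\ge c((x_m-\varphi(x'))^2+n^{-2})$. With \eqref{eq:G} and \eqref{eq:point}, and by a direct estimate for $E_t$, we obtain
\begin{equation}\label{eq:dom}
F_t(x)\le\frac{C\rho}{(x_m-\varphi(x'))^2+\rho^2},\qquad E_t(z,y)\le\frac{C\rho}{y^2+\rho^2}.
\end{equation}
The column integrals $T_t(x')=\int\chi F_t\dd x_m$ are thus bounded. If $f_*(x')>0$, then $F_t=O(\rho)$ on the column, and $T_t(x')\to0$.

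Now fix $x'$ with $f_*(x')=0$ and $\nabla^2f_*(x')=0$, and let $z=(x',\varphi(x'))$. For $x=(x',x_m)$, let $c(x)$ be the centre of its pixel and $y=\nu\cdot(c(x)-z)$. If $X$ is uniform on a pixel, then $\nu\cdot X$ has variance $1/(12n^2)$, whatever $\nu$ is. Taylor's formula at $z$ and \eqref{eq:taylor} therefore give, uniformly for $|x_m-z_m|\le R\rho$,
\[
p(x)=a\Big(y^2+\frac1{12n^2}\Big)+\gamma+o(\rho^2),\qquad\frac{p_{d,u_i}(x)-p(x)}\delta=2a(u_i\cdot\nu)^2+o(1).
\]
Moreover, $p+\delta\ge c\rho^2$. Consider the function
\[
(P,e,v_1,\dots,v_K)\mapsto e^{-2}G_\theta(P,P+ev_1,\dots,P+ev_K).
\]
By Taylor's formula it extends continuously to $e=0$. So it is uniformly continuous on bounded sets on which $P,e,P+ev_i\ge0$ and $P+e\ge c$. Applying this with $P=p/\rho^2$ and $e=\delta/\rho^2$ gives $F_t(x)=E_t(z,y)+o(1/\rho)$. The same continuity shows that $\rho E_t(z,\rho\,\cdot)$ converges locally uniformly to a continuous function $E(z,\cdot)$.

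Along the column, $y$ takes the values $\nu_m(i+\omega_t(x'))/n$, $i\in\Z$, each on an interval of length $1/n$. The phase is
\[
\omega_t(x')=n\big(c_m-\varphi(x')-\nabla\varphi(x')\cdot(c'-x')\big)\bmod1,
\]
where $(c',c_m)$ is the centre of any pixel in the column. Letting $R\to\infty$ and using \eqref{eq:dom}, we get
\[
T_t(x')=\frac{\chi(z)}{\nu_m}\,S_t(x',\omega_t(x'))+o(1),\qquad S_t(x',\omega)=\frac{\nu_m}n\sum_{i\in\Z}E_t\Big(z,\frac{\nu_m(i+\omega)}n\Big).
\]
For $n=\infty$ the sum is read as an integral.

\emph{Step 3: the phases.} If $n\rho\to\infty$, then both $S_t$ and $F_t^*(z)$ are Riemann sums or integrals that converge to $\int E(z,y)\dd y$. Dominated convergence in $x'$ gives \eqref{eq:claim}.

Otherwise, $S_t(x',\cdot)$ converges uniformly to a continuous function $S(x',\cdot)$ on $\R/\Z$, which is bounded uniformly in $x'$. By the definition of $\mu_{t,z}$, the number $F_t^*(z)$ is the average of $S_t(x',\omega_t(x')+\cdot)$ over the closed subgroup of $\R/\Z$ generated by $\partial_1\varphi(x'),\dots,\partial_{m-1}\varphi(x')$. This averaging leaves the Fourier mode $l$ unchanged if $l\nabla\varphi(x')\in\Z^{m-1}$, and removes it otherwise. Approximate $S(x',\cdot)$ by its Fej\'er means and use dominated convergence in $x'$. It then suffices to show that
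\[
V_t:=\exp(2\pi\mathrm i\,l\,\omega_t)\to0\quad\text{weak-$*$ in $L^\infty$ on the set }\{l\nabla\varphi\notin\Z^{m-1}\}.
\]
Shifting $x'$ by $e_i/n$ does not change $c'-x'$. Hence, uniformly,
\[
V_t(x'+e_i/n)=\exp\big(-2\pi\mathrm i\,l\,\partial_i\varphi(x')\big)V_t(x')+o(1).
\]
A shift tending to zero does not affect weak-$*$ limits. So every limit point $V$ satisfies $V=\exp(-2\pi\mathrm i\,l\,\partial_i\varphi)V$ for all $i<m$, and it vanishes on the stated set. This proves \eqref{eq:claim} for $\chi$ supported in a chart.

\emph{Step 4: the whole window.} On compact subsets of $\{f>0\}$ we have $F_t=O(\rho)$. By a partition of unity, \eqref{eq:claim} thus holds for all $\chi$ supported in $\{\nabla^2f\ne0\}$.

Apply this with $0\le\chi\le1$, $n=\infty$, $\gamma=0$, $K=1$, $\theta=1/2$ and $u_1=e_i$. Substituting $y=|\nu_i|dy'$ shows that $F_t^*$ is then a fixed positive multiple of $a|\nu_i|^3$. By \eqref{eq:point} and Lemma \ref{lem:info}, $\int\chi F_t\le C$. So $\int\chi\,a|\nu_i|^3\dd\sigma\le C$ with $C$ independent of $\chi$. Summing over $i$ gives $\int_{Z'}a\dd\sigma<\infty$.

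Write a general $\chi$ as $\chi_1+\chi_2$, with $|\chi_2|\le|\chi|$, with $\chi_1$ supported in $\{\nabla^2f\ne0\}$, and with $\chi_2$ supported where the operator norm of $\nabla^2f$ is below $\eps$. By \eqref{eq:point} and Lemma \ref{lem:info},
\[
\limsup\int|\chi_2|F_t\le C\sqrt\eps,\qquad\int_{Z'}|\chi_2|F_t^*\dd\sigma\le C\int_{Z'\cap\{a\le m\eps\}}a\dd\sigma .
\]
Both bounds tend to zero with $\eps$, and \eqref{eq:claim} follows.

Finally, take continuous functions $\chi_\pm$ with compact support and values in $[0,1]$. Let $\chi_-$ be supported in the interior of $W$, and let $\chi_+=1$ near $W$. For large $t$ we have $\chi_-\le\mathbf 1_{W_n}\le\chi_+$, also if the window is translated by a vector tending to zero. The finite measure $a\dd\sigma$ on $Z'$ gives no mass to $\partial W$, so $\int_{Z'}(\chi_+-\chi_-)\,a\dd\sigma$ can be made arbitrarily small. Since $F_t\ge0$ and $0\le F_t^*\le Ca$, \eqref{eq:claim} yields $\int_{W_n}F_t-\int_ZF_t^*\dd\sigma\to0$. This is the assertion.
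\end{proof}

\end{document}
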